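\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tc}{\mathrm{tc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}

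\title{A simpler proof of a criterion for uniform K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Zhou and Zhuang that a log Fano pair is uniformly K-stable exactly when its $\beta$-invariants are bounded below by a positive constant. An elementary argument, based on dimension counts, Newton polygons and Dirichlet approximation, replaces Birkar's boundedness theorems. Higher rank finite generation is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-stability goes back to Tian \cite{Tia97} and Donaldson \cite{Don02}, who proposed it as the algebraic counterpart of a K\"ahler--Einstein metric. For a log Fano pair it can be read off from two invariants of a divisor $E$ over $X$, the log discrepancy $A(E)$ and the expected vanishing order $S(E)$ \cite{Fuj19,Li17,FO18,BJ20}. In particular, uniform K-stability amounts to $\delta:=\inf_E A(E)/S(E)>1$. Zhou and Zhuang found that the difference $\beta=A-S$ serves as well as the quotient. This note gives a new proof of their theorem.

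\begin{theorem}[{\cite[Theorem 1.2]{ZZ19}}]\label{main}
For a log Fano pair $(X,\Delta)$, these four conditions are equivalent:
\begin{enumerate}
\item the pair is uniformly K-stable;
\item $\inf\beta(E)>0$, where $E$ runs through all divisors over $X$;
\item $\inf\beta(E)>0$, where $E$ runs through the dreamy divisors over $X$;
\item $\inf\beta(E)>0$, where $E$ runs through the weakly special divisors over $X$.
\end{enumerate}
\end{theorem}

The difficulty lies in the case $\delta=1$. There are then divisors with $\beta(E)/A(E)$ arbitrarily small, but $A(E)$ may be large, and one has to make $\beta$ itself small. In \cite{ZZ19} this is deduced from Birkar's lower bound for log canonical thresholds \cite{Bir21}, which is the main step in his proof of the BAB conjecture and rests on the boundedness of complements \cite{Bir19}. One can now also use the quasi-monomial minimizer of \cite{BLX22}, or the divisorial minimizer given by the finite generation theorem of Liu, Xu and Zhuang \cite{LXZ22}. Both papers again depend on Birkar's work.

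We use instead the divisors that compute the finite level thresholds $\delta_k$. Write $L=-K_X-\Delta$ and $n=\dim X$.

\begin{theorem}[=Theorem \ref{monomial}]\label{intro monomial}
If $\delta\ge1$, there is an integer $m$ with the following property. For all large $k$, every divisor computing $\delta_k$ is monomial in a transcendence basis $s_1/s_0,\dots,s_n/s_0$ of $K(X)$, for some $s_0,\dots,s_n\in H^0(X,mL)$.
\end{theorem}

The proof is inversion of adjunction followed by a dimension count. We then use Dirichlet's theorem to replace the weights of such a divisor by bounded integers in nearly the same proportions. Since $m$ does not depend on $k$, one Newton polygon shows that a divisor with the new weights has small $\beta$-invariant.

The gain is in what the proof depends on. Given the basic properties of $\delta$, Sections \ref{section3} and \ref{section4} settle the case $\delta=1$ with no boundedness theorem, no minimal model program, and no valuation computing $\delta$. To see that the resulting divisors are dreamy and weakly special we still need \cite{BCHM10} and the ACC for log canonical thresholds \cite{HMX14}, as \cite{ZZ19} does. That step (Lemma \ref{weakly special}) is a shortened form of \cite[proofs in Section 3]{ZZ19}. The implication $(1)\Rightarrow(2)$, and the comparison of $\beta$ with log discrepancies of basis type divisors, are also taken from there.

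Several other ingredients have precedents. Lemma \ref{multiplicity} is a finite level analogue of the theorem of Blum, Liu and Zhou that degenerating along a minimizer preserves $\delta$ \cite{BLZ22}, and relative versions of $\delta$ over a DVR are studied in \cite{BLXZ25}. Bases adapted to the powers of a section come from \cite{AZ22}, and are applied to divisors computing $\delta_k$ in \cite{LXZ22}. Diophantine approximation of weights is used in \cite{LX18,LXZ22}, and Lemma \ref{newton} plays the role of the Lipschitz estimate of \cite{BFJ14}. Two recent papers treat related problems by other direct methods. Jiao \cite{Jia26} obtains explicit bounds of Birkar's type over $\mathbb P^n$, using projections, valuations of roots and induction on the dimension. The paper \cite{BGM26} proves that valuations computing asymptotic jumping numbers are quasi-monomial, using strong openness, Skoda division and a counting argument. We use no result from the papers named in this paragraph.

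Section \ref{section2} fixes notation and states the results we quote. Theorem \ref{intro monomial} is proved in Section \ref{section3}, the weights are approximated in Section \ref{section4}, and Theorem \ref{main} is deduced in Section \ref{section5}.

\section{Notation and preliminaries}\label{section2}

The ground field is $\bC$, and the terminology for pairs is that of \cite{KM98}. Throughout, $(X,\Delta)$ is a log Fano pair of dimension $n\ge1$: it is a projective klt pair with $\Delta$ an effective $\bQ$-divisor, and $L=-K_X-\Delta$ is ample. Fix $r$ such that $rL$ is Cartier and very ample. The degrees $k,l,m$ are always multiples of $r$. Put
\[
R_l=H^0(X,lL),\qquad N_l=\dim R_l=\frac{L^n}{n!}\,l^n+O(l^{n-1}).
\]
We write $|L|_\bQ$ for the set of effective $\bQ$-divisors $D\sim_\bQ L$, and $\tau$ for the coordinate on $\bA^1$.

\subsection{Dreamy and weakly special divisors}

A divisor over $X$ is a prime divisor $E$ on a resolution $\sigma:Y\to X$. For test configurations and the definition of uniform K-stability see \cite{BHJ17,Fuj19}. The latter notion enters only through Theorem \ref{delta}.

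\begin{definition}
The divisor $E$ is \emph{dreamy} if $\bigoplus_{l\in r\bN,\,j\in\bN}\{s\in R_l\mid\ord_Es\ge j\}$ is a finitely generated algebra. It is \emph{weakly special} if $\ord_E$ is proportional to $\ord_{\cX_0}|_{K(X)}$ for a non-trivial normal test configuration $(\cX,\Delta_\tc;\cL)$ with integral central fiber $\cX_0$, such that $(\cX,\Delta_\tc+\cX_0)$ is lc and $\cL\sim_\bQ-K_{\cX/\bA^1}-\Delta_\tc$.
\end{definition}

\subsection{Various invariants}

Let $A=A_{X,\Delta}$ be the log discrepancy, and set
\[
S(E)=\frac1{L^n}\int_0^\infty\vol(\sigma^*L-tE)\,\rd t,\qquad
\beta(E)=A(E)-S(E),\qquad \delta=\inf_E\frac{A(E)}{S(E)}.
\]
Log discrepancies are extended homogeneously to the valuations $c\cdot\ord_E$ with $c>0$.

A \emph{$k$-basis type divisor} is $D=\frac1{kN_k}\sum_j\dv(s_j)$ for a basis $(s_j)$ of $R_k$. With $D$ running through these divisors, put
\[
\delta_k=\inf_D\lct(X,\Delta;D),\qquad S_k(E)=\max_D\ord_ED.
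\]
The maximum is attained by any basis compatible with the filtration of $R_k$ by $\ord_E$.

\begin{theorem}[\cite{Fuj19,FO18,BJ20}; see \cite{Xu25} for pairs]\label{delta}
The pair $(X,\Delta)$ is uniformly K-stable if and only if $\delta>1$. Moreover $\delta_k\to\delta$, and for $k\gg0$ there are numbers $c_k\in(0,1]$ with $c_k\to1$ such that $c_kS_k(E)\le S(E)$ for all divisors $E$ over $X$.
\end{theorem}

The last two assertions are \cite[Theorem 4.4 and Corollary 3.6]{BJ20}.

In an algebraic family of divisors the log canonical threshold takes finitely many values, by generic simultaneous log resolution and Noetherian induction. So $\delta_k$ is attained by some $D$, and there is a divisor $E$ with $A(E)=\delta_k\ord_ED$. We say that such an $E$ \emph{computes $\delta_k$}. Since $\delta_k\ord_ED\le\delta_kS_k(E)\le A(E)$, it satisfies
\begin{equation}\label{computes}
A(E)=\delta_k\ord_ED=\delta_kS_k(E).
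\end{equation}

\subsection{Monomial valuations}

Valuations are real valued and trivial on $\bC$. Let $x=(x_1,\dots,x_n)$ be a transcendence basis of $K(X)$. For $\alpha\in\bR^n$, put $|\alpha|=\max_i|\alpha_i|$ and let $v_\alpha$ be the valuation of $\bC(x)$ with
\[
v_\alpha\Big(\sum_\gamma b_\gamma x^\gamma\Big)=\min\{\langle\alpha,\gamma\rangle\mid b_\gamma\ne0\}.
\]
A valuation of $K(X)$ is \emph{monomial in $x$ with weights $\alpha$} if it extends $v_\alpha$. Since $K(X)/\bC(x)$ is finite, such a valuation is trivial exactly when $\alpha=0$.

\subsection{Results from birational geometry}

We quote three results. The last two are needed only in Lemma \ref{weakly special}.

\begin{theorem}\label{quoted}
\leavevmode
\begin{enumerate}
\item \textup{(Inversion of adjunction, \cite[Theorem 5.50]{KM98}.)} Let $\cD$ be an effective $\bQ$-Cartier $\bQ$-divisor on $X\times\bA^1$ whose support does not contain $X\times0$. If $(X,\Delta+\cD|_{X\times0})$ is klt, then $(X\times\bA^1,\Delta\times\bA^1+X\times0+\cD)$ is lc near $X\times0$.
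\item \textup{(\cite[Corollaries 1.4.3 and 1.3.2]{BCHM10}.)} If $(X,\Theta)$ is log Fano and $A_{X,\Theta}(F)<1$, then $F$ is a divisor on a projective birational model $Y\to X$ which is $\bQ$-factorial and of Fano type, hence a Mori dream space. In particular $F$ is dreamy.
\item \textup{(\cite[Theorem 1.1]{HMX14}.)} There is $\epsilon_0\in(0,1)$ such that $\lct(Z,\Theta;G)\notin(1-\epsilon_0,1)$ whenever $(Z,\Theta)$ is an lc pair of dimension $n+1$, the coefficients of $\Theta$ are among those of $\Delta$, and $G$ is a reduced Cartier divisor.
\end{enumerate}
\end{theorem}

\section{Divisors computing \texorpdfstring{$\delta_k$}{delta k}}\label{section3}

We begin by attaching initial forms to an arbitrary divisor $E\subset Y$ over $X$. Choose $u\in R_r$ not vanishing identically on the center of $E$. Choose an open set $U\subset Y$ meeting $E$ and so small that $u$ has no zero on $U$, the divisor $E\cap U$ is smooth with equation $z=0$, and $\sigma^*(K_X+\Delta)=K_Y+(1-A(E))E$ on $U$. We regard $s\in R_l$ as the regular function $s/u^{l/r}$ on $U$. Consider the birational morphism
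\[
\pi:U\times\bC^*\to X\times\bA^1,\qquad (y,\zeta)\mapsto(\sigma(y),\,z(y)/\zeta).
\]
Thus $\tau=z/\zeta$, and $W=\{\tau=0\}=(E\cap U)\times\bC^*$ is smooth and irreducible of dimension $n$. The valuation $\ord_W$ restricts to $\ord_E$ on $K(X)$. From $\rd z\wedge\rd\tau/\tau=-\rd z\wedge\rd\zeta/\zeta$ we get
\begin{equation}\label{crepant}
\pi^*(K_{X\times\bA^1}+\Delta\times\bA^1+X\times0)=K_{U\times\bC^*}+(1-A(E))W.
\end{equation}

The \emph{initial form} of a nonzero $s\in R_l$ with $\ord_Es=a$ is the regular function
\[
\bar s=(\tau^{-a}s)|_W=(s/z^a)|_E\cdot\zeta^a
\]
on $W$. Let $V_l$ be the span of these functions. The initial forms of a basis compatible with $\ord_E$ form a basis of $V_l$, so $\dim V_l=N_l$. Also $V_l\cdot V_{l'}\subset V_{l+l'}$.

\begin{lemma}\label{multiplicity}
Suppose $E$ computes $\delta_k$. For every $p\in W$ and every basis $(\varphi_i)$ of $V_k$,
\[
\frac{\delta_k}{kN_k}\sum_i\mult_p\varphi_i\le n.
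\]
\end{lemma}

\begin{proof}
Take a basis $(s_j)$ of $R_k$ compatible with $\ord_E$, and put $a_j=\ord_Es_j$. Write $\varphi_i=\sum_jg_{ij}\bar s_j$ with $g_{ij}\in\bC$, and set $f_i=\sum_jg_{ij}\tau^{-a_j}s_j$. Then $f_i$ is regular on $U\times\bC^*$ and $f_i|_W=\varphi_i$.

Fix an integer $M>\max_i\mult_p\varphi_i$. Complete $\tau$ to local coordinates on $U\times\bC^*$ at $p$, and let $w$ be the divisorial valuation giving weight $M$ to $\tau$ and weight $1$ to the other $n$ coordinates. Then $w(f_i)=\mult_p\varphi_i$. By \eqref{crepant}, the log discrepancy of $w$ for $(X\times\bA^1,\Delta\times\bA^1+X\times0)$ is $MA(E)+n$.

For a basis $h=(h_i)$ of $R_k\otimes\bC(\tau)$ over $\bC(\tau)$, define
\[
\Phi(h)=\sum_iw(h_i)-M\ord_\tau\det h,
\]
the determinant being taken relative to $(s_j)$. Then
\[
\Phi(f)=\sum_i\mult_p\varphi_i+MkN_kS_k(E).
\]
Multiplying the $h_i$ by powers of $\tau$ does not change $\Phi$. So there are bases $h$ contained in $R_k[\tau]$ with $\Phi(h)\ge\Phi(f)$. Choose one for which $\ord_\tau\det h$ is least.

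We claim that $\ord_\tau\det h=0$. Otherwise $\sum_ib_ih_i=\tau h'$ with $h'\in R_k[\tau]$ and $b_i\in\bC$ not all zero. Among the $i$ with $b_i\ne0$, pick one with $w(h_i)$ least, and replace $h_i$ by $h'$. This lowers $\ord_\tau\det h$ by one. It does not lower $\Phi$, because $w(h')\ge w(h_i)-M$. This contradiction proves the claim.

Hence the divisor $\cD=\frac1{kN_k}\sum_i\dv(h_i)$ on $X\times\bA^1$ restricts to a $k$-basis type divisor on $X\times0$, and $kN_k\,w(\cD)=\Phi(h)\ge\Phi(f)$. Apply Theorem \ref{quoted}(1) to $c\cD$ for rational $0<c<\delta_k$, and let $c\to\delta_k$. We obtain
\[
MA(E)+n\ \ge\ \delta_kw(\cD)\ \ge\ \frac{\delta_k}{kN_k}\sum_i\mult_p\varphi_i+M\delta_kS_k(E).
\]
The terms containing $M$ cancel by \eqref{computes}.
\end{proof}

Too few algebraically independent initial forms would force one of them to be very singular, which the lemma forbids.

\begin{theorem}\label{monomial}
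Assume $\delta\ge1$, and fix $m$ so large that $N_m>\mu^{n-1}$, where $\mu=(n+1)^2m$. For all large $k$ and every $E$ computing $\delta_k$, there are $s_0,\dots,s_n\in R_m$ such that the $x_i=s_i/s_0$ form a transcendence basis of $K(X)$ in which $\ord_E$ is monomial.
\end{theorem}

\begin{proof}
Suppose the field generated by $V_m$ has transcendence degree $d<n$. At a general point $p\in W$, all elements of $V_m$ are then power series in $d$ fixed functions vanishing at $p$. There are at most $\mu^d<N_m$ monomials of degree less than $\mu$ in $d$ variables. So some nonzero $\varphi\in V_m$ has $\mult_p\varphi\ge\mu$.

Apply Lemma \ref{multiplicity} to a basis compatible with the flag
\[
V_k\supset\varphi V_{k-m}\supset\varphi^2V_{k-2m}\supset\cdots,
\]
whose terms have dimensions $N_{k-jm}$. This gives
\[
\frac{\delta_k\,\mu}{kN_k}\sum_{1\le j\le k/m}N_{k-jm}\le n.
\]
The left side does not depend on $E$. As $k\to\infty$ it tends to $\frac{\delta\mu}m\int_0^1(1-t)^n\rd t=\delta(n+1)>n$. So for large $k$ we must have $d=n$.

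Choose $s_1,\dots,s_n\in R_m$ with algebraically independent initial forms, and put $s_0=u^{m/r}$ and $\alpha_i=\ord_Ex_i$. Let $P$ be a nonzero polynomial, and let $P_0$ be its part of lowest $\alpha$-weight, say of weight $a$. Then $\tau^{-a}P(x)$ is regular on $U\times\bC^*$ and restricts to $P_0(\bar s_1,\dots,\bar s_n)\ne0$ on $W$. Thus $P(x)\ne0$ and $\ord_EP(x)=a$.
\end{proof}

\section{Approximation of the weights}\label{section4}

Fix $m$. Choose $\kappa$ with $N_l\le\kappa l^n$ for all $l>0$, and an integer $e>n!\,\kappa\,(m+1)^n$. In the next two lemmas, $s_0,\dots,s_n\in R_m$ are any sections for which the $x_i=s_i/s_0$ form a transcendence basis, and ``monomial'' means monomial in $x$. Note that $e$ does not depend on these sections.

\begin{lemma}\label{newton}
We have $[K(X):\bC(x)]\le e$. Let $v$ be monomial with weights $\alpha$, let $\alpha'\in\bR^n$, and let $D_1,D_2\in|L|_\bQ$. Then there is a monomial valuation $v'$ with weights $\alpha'$ such that
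\begin{equation}\label{lipschitz}
|v'(D_1-D_2)-v(D_1-D_2)|\le2e|\alpha-\alpha'|.
\end{equation}
Moreover $v(D)\le2e|\alpha|$ for all $D\in|L|_\bQ$.
\end{lemma}

\begin{proof}
Let $g=f_1/f_2$ with $f_1,f_2\in R_l$ nonzero and $l>0$. Consider the products of a monomial of degree $el$ in $s_0,\dots,s_n$ with $f_1^jf_2^{e-j}$, for $0\le j\le e$. They lie in $R_{(m+1)el}$, and their number is
\[
(e+1)\binom{el+n}n>\frac{e(el)^n}{n!}>N_{(m+1)el}.
\]
A linear relation among them gives a nonzero polynomial $P=\sum_{j\le e}P_j(x)T^j$ with $\deg P_j\le el$ and $P(x,g)=0$. Passing to a factor preserves these bounds, so we may assume that $P$ is irreducible. It is then, up to a scalar in $\bC(x)$, the minimal polynomial of $g$ over $\bC(x)$. Every nonzero rational function has the form $f_1/f_2$, so the primitive element theorem gives the first assertion.

Now choose $l,f_1,f_2$ with $lD_i=\dv(f_i)$. The Newton polygon of $P$ for $v_\alpha$ is the lower convex hull of the points $(j,v_\alpha(P_j))$ with $P_j\ne0$. For any extension of $v_\alpha$ to an algebraic closure of $\bC(x)$, the negatives of its slopes are the values of the roots of $P$ \cite[II.6.3]{Neu99}. Each root is the image of $g$ under a $\bC(x)$-embedding of $K(X)$. So the negatives of the slopes are exactly the values taken at $g$ by the monomial valuations with weights $\alpha$. The same holds for $\alpha'$.

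Since $|v_\alpha(P_j)-v_{\alpha'}(P_j)|\le el|\alpha-\alpha'|$, the two polygons, viewed as functions on $[0,\deg_TP]$, differ by at most $el|\alpha-\alpha'|$. Both are affine on each interval $[j,j+1]$, so their slopes there differ by at most $2el|\alpha-\alpha'|$. Using an interval where the first polygon has slope $-v(g)$, we find $v'$ with $|v'(g)-v(g)|\le2el|\alpha-\alpha'|$. Dividing by $l$ gives \eqref{lipschitz}.

For the last assertion take $\alpha'=0$, so that $v'$ is trivial, together with $D_1=D$ and a divisor $D_2$ not containing the center of $v$.
\end{proof}

On monomial valuations the log discrepancy is given by a single divisor. Put
\[
\omega=\frac{\rd x_1}{x_1}\wedge\dots\wedge\frac{\rd x_n}{x_n},\qquad
B=-\dv(\omega)-\Delta\sim_\bQ L,\qquad H=\sum_{i=0}^n\dv(s_i)\sim(n+1)mL.
\]
The poles of $\omega$ on $X$ are simple and lie in the support of $H$. Hence $H-B\ge0$.

\begin{lemma}\label{discrepancy}
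Let $v$ be monomial with weights in $\bZ^n\setminus\{0\}$. Then $v=c\cdot\ord_F$ for a divisor $F$ over $X$ and some $c\ge1/e$, and $A(v)=v(B)$.
\end{lemma}

\begin{proof}
A monomial change of variables in $\mathrm{GL}_n(\bZ)$ changes $\omega$ only by a sign. So we may assume the weights are $(a,0,\dots,0)$ with $a\ge1$. The value group of $v$ contains $a\bZ$ with index at most $[K(X):\bC(x)]\le e$, so it is $c\bZ$ with $c\ge1/e$. The residue classes of $x_2,\dots,x_n$ are algebraically independent, so $v=c\cdot\ord_F$ by Zariski's lemma \cite[Lemma 2.45]{KM98}.

Along $F$, the form $\omega$ has at most a simple pole, with residue $\ord_F(x_1)\bigwedge_{i\ge2}(\rd x_i/x_i)|_F\ne0$. Thus $\ord_F\omega=-1$. Taking $K_X=\dv(\omega)$, we get
\[
A(F)=1+\ord_F\omega-\ord_F(K_X+\Delta)=\ord_FB.\qedhere
\]
\end{proof}

The next statement takes the place of Birkar's theorem in the argument of \cite{ZZ19}. The numbers $c_k$ are those of Theorem \ref{delta}.

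\begin{theorem}\label{small}
Assume $\delta\le1$ and let $\epsilon>0$. Then there are $k$, a $k$-basis type divisor $D$, a rational number $0<\lambda<\min\{\delta_k,c_k\}$ and a divisor $F$ over $X$ such that
\[
\beta(F)\le A_{X,\Delta+\lambda D}(F)<\epsilon.
\]
\end{theorem}

\begin{proof}
The first inequality always holds, since $\lambda\ord_FD\le c_kS_k(F)\le S(F)$. For the second, let $k$ be large and take $D$ and $E$ as in \eqref{computes}. If $\delta<1$, then $\delta_k<c_k$, and we may take $F=E$ and $\lambda$ close to $\delta_k$.

Suppose $\delta=1$. Fix $m$ as in Theorem \ref{monomial}, the corresponding $e$, and an integer $Q\ge2$. None of these depends on $k$. Take sections $s_i$ as in Theorem \ref{monomial}, and let $v$ be the positive multiple of $\ord_E$ whose weights satisfy $|\alpha|=1$. By Dirichlet's approximation theorem there are an integer $1\le q\le Q^n$ and $\alpha'\in\bZ^n$ with
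\[
|q\alpha-\alpha'|\le1/Q.
\]
In particular $0<|\alpha'|\le Q^n+1$.

Now $B-D=H-(H-B+D)$ is a difference of two effective divisors, each $\bQ$-linearly equivalent to $(n+1)mL$. Divide them by $(n+1)m$ and apply Lemma \ref{newton} to $qv$. We get a monomial valuation $v'$ with weights $\alpha'$ such that
\[
v'(B-D)\le q\,v(B-D)+\frac{2e(n+1)m}Q.
\]
By Lemma \ref{discrepancy} and \eqref{computes}, $v(B-D)=(\delta_k-1)v(D)$. By Lemma \ref{newton}, both $q\,v(D)$ and $v'(D)$ are at most $2e(Q^n+1)$.

Write $v'=c\cdot\ord_F$ with $c\ge1/e$, as in Lemma \ref{discrepancy}. For $0<\lambda<\min\{\delta_k,c_k\}$ we obtain
\begin{equation}\label{estimate}
\begin{aligned}
A_{X,\Delta+\lambda D}(F)&=c^{-1}\big(v'(B-D)+(1-\lambda)v'(D)\big)\\
&\le2e^2\Big(\frac{(n+1)m}Q+(Q^n+1)\big(|\delta_k-1|+1-\lambda\big)\Big).
\end{aligned}
\end{equation}
First choose $Q$ with $2e^2(n+1)m/Q<\epsilon$. Since $\delta_k\to1$ and $c_k\to1$, we can then take $k$ so large, and $\lambda$ so close to $\min\{\delta_k,c_k\}$, that the right side is less than $\epsilon$.
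\end{proof}

\section{Criteria for uniform K-stability}\label{section5}

Theorem \ref{small} already gives the implication $(2)\Rightarrow(1)$ of Theorem \ref{main}. For conditions (3) and (4) we follow the idea of \cite{ZZ19}, working directly with the Rees algebra.

\begin{lemma}\label{weakly special}
Let $D\in|L|_\bQ$, and let $\lambda\in(0,1)$ be a rational number such that $(X,\Delta+\lambda D)$ is klt. If $a:=A_{X,\Delta+\lambda D}(F)<\epsilon_0$, then $F$ is dreamy and weakly special.
\end{lemma}

\begin{proof}
The pair $(X,\Delta+\lambda D)$ is log Fano, so $F$ is dreamy by Theorem \ref{quoted}(2). Hence
\[
\cR=\bigoplus_{l\in r\bN}\bigoplus_{j\in\bZ}\tau^{-j}\{s\in R_l\mid\ord_Fs\ge j\}
\]
is finitely generated over $\bC[\tau]$, and $\cX=\Proj\cR$ defines a test configuration $(\cX,\Delta_\tc;\cL)$. Use the notation of Section \ref{section3} for $F$. Restriction to $W$ identifies $\cR/\tau\cR$ with the domain $\bigoplus_lV_l$. So $\cX_0$ is integral, $\cX$ is normal, and $\ord_{\cX_0}=\ord_W$. This valuation restricts to $\ord_F$, so the test configuration is non-trivial. The relation $\cL\sim_\bQ-K_{\cX/\bA^1}-\Delta_\tc$ holds away from the principal prime divisor $\cX_0$, hence on all of $\cX$.

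Adding a general member of $|(1-\lambda)L|_\bQ$ to $\lambda D$, we get $\Gamma\in|L|_\bQ$ such that $(X,\Delta+\Gamma)$ is klt and $A_{X,\Delta+\Gamma}(F)=a$. The pair
\[
(X\times\bA^1,\ (\Delta+\Gamma)\times\bA^1+X\times0)
\]
is lc, and its log canonical divisor is $\bQ$-linearly trivial. By \eqref{crepant}, the divisor $\cX_0$ has log discrepancy $a$ for this pair. The pair is therefore crepant birational over $\bA^1$ to $(\cX,\Delta_\tc+\Gamma_\tc+(1-a)\cX_0)$, where $\Gamma_\tc$ is the closure of $\Gamma\times(\bA^1\setminus0)$. So the latter pair is lc, and
\[
\lct(\cX,\Delta_\tc;\cX_0)\ge1-a>1-\epsilon_0.
\]
By Theorem \ref{quoted}(3), $(\cX,\Delta_\tc+\cX_0)$ is lc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1), so that $\delta>1$. Since $rA(E)$ is a positive integer,
\[
\beta(E)\ge(1-\delta^{-1})A(E)\ge(1-\delta^{-1})/r
\]
for every $E$. This proves (2), and (2) implies (3) and (4).

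Assume that (1) fails, so that $\delta\le1$. Given $0<\epsilon<\epsilon_0$, take $D,\lambda,F$ as in Theorem \ref{small}. Then $\beta(F)<\epsilon$. Also $\lambda<c_k\le1$, and $(X,\Delta+\lambda D)$ is klt because $\lambda<\delta_k$. By Lemma \ref{weakly special}, $F$ is dreamy and weakly special. As $\epsilon$ is arbitrary, (2), (3) and (4) all fail.
\end{proof}

\begin{remark}
The argument is effective. The derivation of \eqref{estimate} needs only $\delta\ge1$. Letting $k\to\infty$ and $\lambda\to1$, we see that every log Fano pair with $\delta\ge1$ satisfies
\[
\inf_F\beta(F)\le2e^2\Big(\frac{(n+1)m}Q+(Q^n+1)(\delta-1)\Big)
\]
for all integers $Q\ge2$. Here $m$ and $e$ are determined by $n$, $r$ and the Hilbert function $l\mapsto N_l$.
\end{remark}

\end{document}
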